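\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\down}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title{Counting Minimum Cuts in Minor-Closed Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of counting minimum $(s,t)$-cuts in every minor-closed class of graphs. If the class excludes some graph that can be made planar by deleting two vertices, then the minimum cuts of its directed or undirected networks can be counted and sampled in polynomial time. For every other class, counting is \#P-complete. The same dichotomy holds for counting minimum vertex separators.
\end{abstract}

\section{Introduction}

Take a network with positive capacities, a source $s$, and a sink $t$. A \emph{cut} is a set of vertices that contains $s$ and not $t$, and it is a \emph{minimum cut} if the arcs leaving it have the least possible total capacity. One minimum cut is easy to find, but there may be exponentially many, and several applications call for their number. In network reliability it gives the leading term of the probability that rare link failures disconnect $s$ from $t$~\cite{BalPro}. In image segmentation the minimum cuts are the optimal ways of separating an object from its background, and counting them allows one to be chosen uniformly at random~\cite{BezFri}.

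Provan and Ball~\cite{ProBal} proved in 1983 that counting minimum cuts is \#P-complete, and later work has looked for graphs on which it is tractable. Ball and Provan~\cite{BalPro} solved a planar case, and Bez\'akov\'a and Friedlander~\cite{BezFri} gave a quadratic algorithm for weighted planar networks. Chambers, Fox, and Nayyeri~\cite{ChaFoxNay} achieved time $2^{O(g)}n^2$ on orientable surfaces of genus $g$, and Bez\'akov\'a, Chambers, and Fox~\cite{BezChaFox} treated graphs of bounded treewidth. The problem is also fixed-parameter tractable in the size of the cut~\cite{Berge}. Planarity, bounded genus, and bounded treewidth are all preserved by taking minors, which raises the question of exactly which minor-closed classes admit a polynomial algorithm. Thilikos and Wiederrecht~\cite{ThiWie} answered the corresponding question for counting perfect matchings. For minimum cuts it was open, to our knowledge, even for graphs that become planar when one vertex is deleted. That case includes planar networks with one source and many sinks, for which Bez\'akov\'a and Langley~\cite{BezLan} counted the minimum cuts that meet an additional contiguity requirement.

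In this paper we answer the question for all minor-closed classes. Call a graph \emph{2-apex} if it can be made planar by deleting at most two vertices. We show that minimum cuts can be counted in polynomial time in any minor-closed class that excludes a 2-apex graph, and that the problem is \#P-complete in all the others (Theorem~\ref{thm:dichotomy}). For example, it is polynomial for $K_6$-minor-free graphs, and for $K_{4,r}$-minor-free graphs with $r$ fixed, but it is \#P-complete for $K_7$-minor-free graphs. In the tractable classes we can also sample minimum cuts, count the cuts within an additive constant of the minimum, and count minimum vertex separators. The earlier algorithms remain faster on the classes that they cover, and the exponent of our running time depends on the excluded graph. We prove that this dependence is necessary under the exponential time hypothesis.

By a theorem of Picard and Queyranne~\cite{PicQue}, the minimum cuts are lower sets of a quasiorder on the vertices. Our main step is to show that this quasiorder has a tree decomposition in which each bag is a union of boundedly many chains. Such a bag may be large, but lower sets can meet it in only polynomially many ways. Separators made of a few paths were used by Thorup~\cite{Thorup} for reachability in planar digraphs and by Abraham and Gavoille~\cite{AbrGav} for distances in minor-free graphs. The obstacle in our setting is that directed paths can leave the surface part of a graph through its apex vertices. However, once equivalent elements of the quasiorder have been contracted, a single apex cannot lie both below and above another vertex, so each vertex has a monotone path to $s$ or to $t$ that avoids it. Two apices can block both directions, and this is exactly where the problem becomes hard.

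\section{Preliminaries}

A \emph{network} is a digraph $G$ on $n$ vertices with positive integer capacities $c$ and distinct vertices $s$ and $t$. An undirected edge is treated as two opposite arcs of equal capacity. We write $c(S)$ for the capacity of the arcs leaving a cut $S$, and $\lambda$ for its minimum. As is usual for this problem~\cite{BezFri}, we assume that every vertex lies on a directed walk from $s$ to $t$. For undirected networks this only says that $G$ is connected. For directed networks it cannot be dropped, because isolated terminals would let us encode the planar \#P-complete problem used in Section~\ref{sec:hard}. Minors, connected components, neighbors, and tree decompositions of a digraph refer to its underlying undirected graph.

\subsection{The lattice of minimum cuts}

Every digraph $D$ defines a quasiorder, in which $u\le v$ if there is a directed path from $u$ to $v$. A \emph{chain} is a set of pairwise comparable vertices, and a \emph{lower set} is a set of vertices that no arc enters. We write $\down X$ for the set of vertices $u$ such that $u\le x$ for some $x\in X$, and define $\up X$ symmetrically. The \emph{quotient} of $D$ is the acyclic digraph obtained by contracting each strongly connected component; it is a minor of $D$. Expressing constraints as arcs and passing to the quotient is an established way of describing a distributive lattice of solutions, used for cuts in~\cite{PicQue} and for rectangular layouts in~\cite{EppMum}.

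Given a network, compute an integral maximum flow $f$, and cancel cycles until the arcs carrying flow form an acyclic digraph. Define a weighted digraph $Q$ on the same vertices as follows. For each arc $uv$ of $G$, include an arc $u\to v$ of weight $f(uv)$ if this number is positive, and an arc $v\to u$ of weight $c(uv)-f(uv)$ if that number is positive. Then $Q$ and $G$ have the same underlying graph.

\begin{lemma}[cf.~\cite{PicQue}]
\label{lem:PQ}
For every cut $S$, the arcs of $Q$ that enter $S$ have total weight $c(S)-\lambda$. In particular, a cut is minimum if and only if it is a lower set of $Q$. Moreover, $s\le v\le t$ in $Q$ for every vertex $v$.
\end{lemma}

\begin{proof}
The net flow out of $S$ is $\lambda$. Hence $c(S)-\lambda$ is the sum of $c-f$ over the arcs of $G$ leaving $S$, plus the sum of $f$ over those entering $S$. This is the first claim.

Since $\lambda>0$ and $f$ is acyclic, $s$, $t$, and all ends of arcs carrying flow lie on flow paths from $s$ to $t$, so the last claim holds for these vertices. For any other vertex $v$, take a walk in $G$ from $s$ through $v$ to $t$. Let $u$ be its last flow vertex before $v$, and $w$ its first flow vertex after $v$. The arcs between them carry no flow and are reversed in $Q$, so $s\le w\le v\le u\le t$. \qed
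\end{proof}

\subsection{The structure of graphs with an excluded 2-apex minor}

A \emph{tree decomposition} of a graph $G$ assigns a \emph{bag} $W_x\subseteq V(G)$ to each node $x$ of a tree, so that each edge lies within a bag and the bags containing any vertex form a nonempty subtree. The intersections of $W_x$ with adjacent bags are its \emph{adhesion sets}, and its \emph{torso} is obtained from $G[W_x]$ by making each adhesion set a clique. We use three standard facts: every clique lies within a bag, the bags meeting a connected subgraph form a subtree, and the neighbors of any component of $G-W_x$ lie in one adhesion set of $W_x$.

A graph $\Gamma$ is \emph{$h$-almost embedded} if it has a set $A$ of at most $h$ \emph{apices} such that $\Gamma-A=\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_m$, where $m\le h$ and:
\begin{itemize}
\item $\Gamma_0$ is a possibly empty graph drawn on a surface of Euler genus at most $h$.
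\item The \emph{vortices} $\Gamma_1,\dots,\Gamma_m$ are vertex-disjoint. There are disjoint closed disks $\Delta_1,\dots,\Delta_m$ on the surface such that $\Delta_i$ meets $\Gamma_0$ exactly in the \emph{boundary vertices} $V(\Gamma_0)\cap V(\Gamma_i)$, which lie on its boundary.
\item If $v_1,\dots,v_\ell$ are these vertices in order around $\Delta_i$, then $\Gamma_i$ has a path decomposition with consecutive bags $X_{v_1},\dots,X_{v_\ell}$ of size at most $h$, where $v_j\in X_{v_j}$.
\end{itemize}
An apex is \emph{major} if it is adjacent to a vertex of $\Gamma_0$ that is not a boundary vertex. We need the following refinement of the Robertson--Seymour structure theorem.

\begin{theorem}[Dvo\v{r}\'ak and Thomas~\cite{DvoTho}]
\label{thm:DT}
For every 2-apex graph $H$ there is an $h$ such that every $H$-minor-free graph has a tree decomposition in which each torso is $h$-almost embedded with at most one major apex.
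\end{theorem}

This is a case of Theorem~12 of~\cite{DvoTho}, which is phrased in terms of clique-sums. The surfaces there are ones on which $H$ cannot be drawn, so their genus is bounded. The number of major apices there is less than the number of vertices that must be deleted to draw $H$ on the surface, which for us is at most two. Any $j$ vertices of an $h$-almost embedded graph span $O(hj)$ edges, so after increasing $h$ we may also assume that every adhesion set has at most $h$ vertices.

\section{The order theory of chain decompositions}

Define a \emph{$k$-chain decomposition} of a digraph to be a tree decomposition in which every bag is a union of at most $k$ chains. We first show that the existence of such a decomposition suffices for counting lower sets, and then that the digraphs we need have one.

\subsection{Counting lower sets}

Let each vertex $v$ of a digraph $D$ have two integer weights $\alpha_v$ and $\beta_v$, possibly zero or negative. For $K\subseteq V(D)$ put
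\[
Z(K)=\sum_{L}\ \prod_{v\in L}\alpha_v\prod_{v\in K\setminus L}\beta_v ,
\]
where $L$ ranges over the lower sets of $D[K]$. This quantity is multiplicative over the components of $D[K]$. Setting $\beta_v=0$ restricts the sum to sets that contain $v$, and setting $\alpha_v=0$ restricts it to sets that do not.

A \emph{$k$-region} is the vertex set of a component of $D-(\down I\cup\up O)$, for some sets $I$ and $O$ of at most $k$ vertices each. A directed path between two vertices of a region $K$ stays in $K$: a vertex of the path in $\down I$ would put its start in $\down I$, and one in $\up O$ would put its end in $\up O$. Therefore, for $v\in K$, separating the lower sets according to whether they contain $v$ gives
\begin{equation}
\label{eq:rec}
Z(K)=Z(K\setminus\down v)\prod_{u\in K\cap\down v}\alpha_u\;+\;Z(K\setminus\up v)\prod_{u\in K\cap\up v}\beta_u .
\end{equation}
Our algorithm combines branching and caching of components, as in model counting~\cite{BacDalPit}, with a bottom-up enumeration of subproblems in the manner of Arnborg, Corneil, and Proskurowski~\cite{ArnCorPro}. For $k=1,2,\dots$, it does the following.
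\begin{enumerate}
\item List the $k$-regions in order of increasing size.
\item For each region $K$ in turn, look for a vertex $v\in K$ such that all components of $D[K\setminus\down v]$ and of $D[K\setminus\up v]$ are regions already marked as solved. If there is one, compute $Z(K)$ by~(\ref{eq:rec}) and mark $K$ as solved.
\item If every component of $D$ is solved, return the product of their values.
\end{enumerate}
The algorithm never constructs a decomposition, so we will not need an algorithmic form of Theorem~\ref{thm:DT}.

\begin{lemma}
\label{lem:count}
If an $n$-vertex digraph $D$ has a $k$-chain decomposition, the algorithm computes $Z(V(D))$ using $n^{2k+O(1)}$ arithmetic operations on integers of polynomial length.
\end{lemma}

\begin{proof}
Every computed value is correct by~(\ref{eq:rec}), and $|Z(K)|\le\prod_{v\in K}(|\alpha_v|+|\beta_v|)$. There are $n^{2k+O(1)}$ regions in round $k$, so it remains to show that this round succeeds.

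Root the decomposition, and let $V_x$ be the union of the bags in the subtree of $x$. If $I\subseteq W_x$, then $\down I$ is unchanged when we keep only a greatest element of $I$ from each of the $k$ chains covering $W_x$; the same holds for $\up O$ with least elements. So whenever $I,O\subseteq W_x$, each component $K$ of $D-(\down I\cup\up O)$ is a $k$-region. We claim that each such $K$ with $K\subseteq V_x$ is solved. Applied at the root with $I=O=\emptyset$, this proves the lemma. We use induction on $|K|$, and for equal sizes on the height of $x$.

If $K$ contains a vertex $v\in W_x$, then every component of $D[K\setminus\down v]$ or $D[K\setminus\up v]$ is a smaller set of the same kind, obtained by adding $v$ to $I$ or to $O$ respectively. These are solved by induction, and hence so is $K$.

Otherwise, since $K$ is connected, it lies in $V_y\setminus W_x$ for a child $y$ of $x$, and all its neighbors lie in $V_y$. Let $X=W_x\cap W_y$, $I'=X\cap\down I$, and $O'=X\cap\up O$. Every path between $V_y$ and $W_x$ meets $X$. Therefore
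\[
V_y\cap\down I\subseteq\down I'\subseteq\down I
\qquad\mbox{and}\qquad
V_y\cap\up O\subseteq\up O'\subseteq\up O .
\]
Thus $\down I'\cup\up O'$ misses $K$ and contains all neighbors of $K$ outside $K$, so $K$ is a component of $D-(\down I'\cup\up O')$. Since $I',O'\subseteq W_y$, induction applies at $y$. \qed
\end{proof}

\subsection{Chain decompositions from monotone forests}

Given a rooted spanning tree of a graph, a \emph{root path} is the tree path from some vertex to the root. The next lemma is known in substance~\cite{Epp,DujMorWoo}. It is usually stated for breadth-first search trees, so we repeat the argument for an arbitrary tree.

\begin{lemma}
\label{lem:surface}
A graph of Euler genus $g$ with a rooted spanning tree $T$ has a tree decomposition in which each bag is a union of at most $2g+3$ root paths.
\end{lemma}

\begin{proof}
We may assume that the graph is simple and has at least three vertices. Take a cellular embedding of Euler genus $g$, and add edges, allowing loops and parallel edges, until every face is a triangle. The duals of the edges outside $T$ connect all the faces; choose a spanning tree $T^*$ among them. By Euler's formula, $g$ edges are left over that are neither in $T$ nor dual to an edge of $T^*$. Give each node of $T^*$ the bag consisting of the root paths of its three corners and of the ends of all leftover edges.

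Every edge lies within a bag. A vertex $v$ lies in all bags if it is the root, or if its subtree $T_v$ contains an end of a leftover edge. Otherwise it lies in the bags of the faces that have a corner in $T_v$. The boundary of a thin neighborhood of $T_v$ is a closed curve visiting exactly these faces. It crosses the edge from $v$ to its parent once, and all its other crossings are steps along $T^*$. So these faces form a subtree of $T^*$. \qed
\end{proof}

We now choose a spanning tree whose root paths are monotone. The following statement allows some vertices to be outside the order, which we will need for vertex separators.

\begin{lemma}
\label{lem:structure}
For every 2-apex graph $H$ and every $q$ there is a $k$ with the following property. Let $G$ be $H$-minor-free, and let $D$ be an acyclic orientation of a subgraph of $G$ in which at most $q$ vertices are sources or sinks. Suppose that every vertex of $G$ outside $D$ has at least two neighbors in $D$. Then $G$ has a tree decomposition in which each bag is a union of at most $k$ sets, each a chain of $D$ or a single vertex.
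\end{lemma}

\begin{proof}
Take the decomposition of Theorem~\ref{thm:DT}. It is enough to decompose each torso into bags of the required form. Indeed, an adhesion set is a clique in both of its torsos and so lies within a bag of each, and joining these two bags for every adhesion set gives a decomposition of $G$. So fix a torso $\Gamma$, with vertex set $W$, and let $z$ be its major apex if it has one.

Call the sources and sinks of $D$ \emph{extreme}. Let $R$ consist of the extreme vertices in $W$, together with the neighbors in $W$ of those components of $G-W$ that contain an extreme vertex. Then $|R|\le qh$. A path of $G$ from a vertex $v\in W\setminus R$ to an extreme vertex must contain a second vertex of $W$. The first such vertex is adjacent to $v$ in $\Gamma$, because the two are either adjacent in $G$ or neighbors of a common component of $G-W$.

Call a vertex $v\ne z$ of $D$ \emph{high} if $z$ exists, belongs to $D$, and satisfies $z<v$. Call it \emph{low} otherwise. If $v$ is high, let $P_v$ be a directed path of $D$ from $v$ to a sink. As $D$ is acyclic, this path avoids $z$ and all its vertices are high. If $v$ is low, let $P_v$ be a directed path from a source to $v$, traversed backwards. This path avoids $z$ and all its vertices are low. Finally, if $v\ne z$ is outside $D$, choose a neighbor $u\ne z$ in $D$, and let $P_v$ be the edge $vu$ followed by $P_u$.

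Call a vertex of $\Gamma_0$ \emph{ordinary} if it is neither a boundary vertex nor in $R$. For ordinary $v$, let $p(v)$ be the first vertex of $W$ after $v$ on $P_v$. It is adjacent to $v$ in $\Gamma$ and differs from $z$. Since $v$ belongs to no vortex and is adjacent to no apex other than $z$, the edge $vp(v)$ belongs to $\Gamma_0$. The vertex $p(v)$ is always in $D$. If $v$ is high then $p(v)$ is high and $p(v)>v$, and if $v$ is low then $p(v)$ is low and $p(v)<v$. Consequently, for every ordinary $v$, the sequence $p(v),p(p(v)),\dots$ is strictly monotone, and it stops on reaching a vertex that is not ordinary. The edges $vp(v)$ therefore form a spanning forest of $\Gamma_0$ whose roots are the non-ordinary vertices.

Extend $\Gamma_0$ to a graph $M$ as follows. In each disk $\Delta_i$, join consecutive boundary vertices by edges, and add a new vertex $r_i$ adjacent to all of them. Then add a new vertex $r$ adjacent to each $r_i$ and to each non-boundary vertex of $R\cap V(\Gamma_0)$. Drawing each edge at $r$ along its own handle shows that $M$ has Euler genus at most $g=h+2(q+1)h$. The forest and the edges at the new vertices form a spanning tree of $M$, which we root at $r$. Apart from new vertices, a root path consists of its first vertex and a chain of $D$, and it contains at most one boundary vertex.

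Apply Lemma~\ref{lem:surface} to $M$, and restore the vortices in the standard way (see~\cite{DvoTho}): from each bag remove the new vertices, add $X_v$ for each boundary vertex $v$ of the bag, and add all the apices. Every vertex and edge of $\Gamma$ now lies within a bag. For a vertex $u$ of a vortex, the boundary vertices $v$ with $u\in X_v$ form a path in $M$, which includes $u$ if $u$ is itself a boundary vertex. The bags that now contain $u$ are those that met this path, so they form a subtree. We have obtained a tree decomposition of $\Gamma$ in which each bag is a union of at most $(2g+3)(h+2)+h$ chains and single vertices. \qed
\end{proof}

\begin{corollary}
\label{cor:quotient}
Fix a 2-apex graph $H$ and an integer $q$. Then $Z(V(D))$ can be computed in polynomial time for every $H$-minor-free digraph $D$ whose quotient has at most $q$ vertices that are sources or sinks.
\end{corollary}

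\begin{proof}
The quotient is acyclic and $H$-minor-free, so it has a $k$-chain decomposition by Lemma~\ref{lem:structure}. Replacing each of its vertices by the corresponding strongly connected component turns chains into chains and gives a $k$-chain decomposition of $D$. Now apply Lemma~\ref{lem:count}. \qed
\end{proof}

\section{Counting in graphs with an excluded 2-apex minor}

Throughout this section $H$ is a fixed 2-apex graph.

\subsection{Edge cuts}

By Lemma~\ref{lem:PQ}, the quotient of $Q$ has one source and one sink. If we set $\beta_s=\alpha_t=0$ and all other weights to one, then $Z(V(Q))$ is the number of minimum cuts. Corollary~\ref{cor:quotient} thus gives our main algorithmic result.

\begin{theorem}
\label{thm:edge}
The minimum cuts of an $H$-minor-free network can be counted in polynomial time.
\end{theorem}

Suppose that deleting one vertex from the network leaves a graph of Euler genus at most $g$. The quotient of $Q$ inherits this property, and the proof of Lemma~\ref{lem:structure} applies to it with one torso, one apex, no vortices, and $|R|=2$. In this case the algorithm uses $n^{O(g+1)}$ operations. With $g=0$ this covers planar networks with one source and arbitrarily many sinks, since the sinks can be merged into one vertex.

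\begin{corollary}
In an $H$-minor-free network we can count the minimum cuts $S$ of each cardinality $|S|$, and find a most balanced one, in polynomial time. We can sample a minimum cut uniformly in expected polynomial time.
\end{corollary}

\begin{proof}
If we change $\alpha_v$ to $2^{n+1}$ for every $v\ne t$, the counts by cardinality are the digits of $Z(V(Q))$ in base $2^{n+1}$. Zero weights let us count the cuts that extend any partial assignment of vertices to sides. We can therefore construct a cut of a given cardinality, or sample a cut, one vertex at a time. \qed
\end{proof}

\begin{corollary}
For fixed $j$, the cuts of capacity $\lambda+j$ in an $H$-minor-free network can be counted in polynomial time.
\end{corollary}

\begin{proof}
Classify these cuts by the set $Y$ of arcs of $Q$ that enter them. By Lemma~\ref{lem:PQ} the relevant sets are those of total weight $j$, so $|Y|\le j$ and there are polynomially many. The cuts for a given $Y$ are the lower sets of $Q-Y$ that contain $s$ and the heads of $Y$, and omit $t$ and the tails of $Y$. In $Q-Y$, every vertex can be reached from $s$ or a head, and can reach $t$ or a tail. Corollary~\ref{cor:quotient} applies with $q=2j+2$. \qed
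\end{proof}

\subsection{Vertex separators}

Now let $G$ be connected and undirected, with $s$ and $t$ nonadjacent and with positive integer capacities on the other vertices. A \emph{separator} is a set of these other vertices that meets every $s$--$t$ path. The usual reduction to edge cuts splits each vertex in two, which can create large clique minors. We avoid this difficulty by applying Lemma~\ref{lem:structure} before splitting.

Take a maximum flow subject to the vertex capacities, cancel its cycles, and let $D$ be the acyclic digraph formed by the edges that carry flow. Its only source is $s$ and its only sink is $t$. Given a decomposition of the flow into paths $P$ with amounts $f_P>0$, any separator $X$ has capacity at least $\sum_P f_P|P\cap X|\ge\sum_P f_P$. By the max-flow min-cut theorem, $X$ is minimum exactly when both bounds are tight. Every directed $s$--$t$ path of $D$ occurs in some decomposition, as we may begin by subtracting a small amount of flow along it. Hence:
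\begin{itemize}
\item[$(*)$] A separator is minimum if and only if its vertices are saturated and it meets every directed $s$--$t$ path of $D$ exactly once.
\end{itemize}

Form a minor $G'$ of $G$ by contracting each component of $G-V(D)$ to a vertex, and deleting the resulting vertices that have fewer than two neighbors. We call the remaining ones \emph{connectors}. All their neighbors are in $D$. A subset of $V(D)$ is a separator of $G'$ if and only if it is a separator of $G$.

\begin{lemma}
\label{lem:partition}
The map $(S,X,T)\mapsto X$ is a bijection onto the minimum separators from the partitions of $V(D)$ with the following properties:
\begin{enumerate}
\item $s\in S$, $t\in T$, and every vertex of $X$ is saturated;
\item every arc of $D$ with its head in $S\cup X$ has its tail in $S$;
\item no edge of $G'$ joins $S$ to $T$;
\item no connector has neighbors in both $S$ and $T$.
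\end{enumerate}
\end{lemma}

\begin{proof}
For such a partition, $X$ is a separator by properties 1, 3, and 4. By property 2, the vertices that precede a vertex of $X$ on a directed path are all in $S$, so $X$ is minimum by $(*)$. Every vertex of $D-X$ lies on a directed $s$--$t$ path that meets $X$ only once, and it is in $S$ or in $T$ according as it comes before or after $X$. So $X$ determines the partition.

Conversely, let $X$ be a minimum separator. Let $S$ consist of the vertices of $D$ in the component of $s$ in $G'-X$, and let $T=V(D)\setminus(S\cup X)$. Property 1 follows from $(*)$, and properties 3 and 4 are immediate. Given an arc $uv$ with $v\in S\cup X$, extend it to a directed $s$--$t$ path. The part from $v$ to $t$ meets $X$, so by $(*)$ the part from $s$ to $u$ does not, and $u\in S$. \qed
\end{proof}

\begin{theorem}
\label{thm:vertex}
The minimum separators of an $H$-minor-free graph can be counted in polynomial time.
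\end{theorem}

\begin{proof}
Define a digraph $Q'$ with two vertices $v^-,v^+$ for each vertex $v$ of $G'$, and with these arcs:
\begin{itemize}
\item $v^-\to v^+$ for every $v$, and $v^+\to v^-$ for every unsaturated $v\in V(D)\setminus\{s,t\}$;
\item $u^+\to v^-$ for every arc $uv$ of $D$;
\item $u^-\to v^+$ and $v^-\to u^+$ for every edge $uv$ of $G'$ with both ends in $D$;
\item $u^-\to b^-$ and $b^+\to u^+$ for every connector $b$ and every neighbor $u$ of $b$.
\end{itemize}
Set $\beta_{s^+}=\alpha_{t^-}=0$, set $\alpha_{b^-}=\alpha_{b^+}=-1$ for each connector $b$, and set all other weights to one.

A lower set assigns $v\in V(D)$ to $S$, $X$, or $T$ according as it contains both copies of $v$, only $v^-$, or neither. The zero weights and the first three kinds of arcs express properties 1--3 exactly. Fix a partition with these properties. The copies of different connectors can then be placed independently. If a connector $b$ has a neighbor in $S$, both its copies must be in the lower set. If it has a neighbor in $T$, neither may be. So $b$ contributes a factor $0$ if it has both kinds of neighbor, and a factor $1$ if it has just one kind. If all its neighbors are in $X$, the three choices $\emptyset$, $\{b^-\}$, and $\{b^-,b^+\}$ contribute $1-1+1=1$. By Lemma~\ref{lem:partition}, $Z(V(Q'))$ is the number of minimum separators.

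Apply Lemma~\ref{lem:structure} to $G'$ and $D$, with $q=2$, and replace each vertex in each bag by its two copies. The result is a tree decomposition of $Q'$, because each arc joins copies of equal or adjacent vertices. By the first two kinds of arcs, the copies of a single vertex, or of a chain of $D$, form a chain of $Q'$. Lemma~\ref{lem:count} completes the proof. \qed
\end{proof}

\section{Hardness}
\label{sec:hard}

Both of our lower bounds use a converse to Lemma~\ref{lem:PQ}, which follows the reduction of Provan and Ball~\cite{ProBal}. For a nonempty acyclic digraph $D$, let $D^+$ be obtained by adding a vertex $s$ with an arc to each source, and a vertex $t$ with an arc from each sink.

\begin{lemma}
\label{lem:realize}
Let $D^+$ have $\lambda$ arcs. In polynomial time we can replace each arc by one or more undirected paths of length two so that, with unit capacities, the number of minimum cuts is $2^\lambda$ times the number of lower sets of $D$.
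\end{lemma}

\begin{proof}
Choose one directed $s$--$t$ path through each arc, and replace each arc by as many parallel undirected edges as there are chosen paths using it. This multigraph is an edge-disjoint union of $\lambda$ paths from $s$ to $t$. Every cut $S$ is therefore crossed by at least $\lambda$ edges. Equality holds exactly when no arc of $D^+$ enters $S$, that is, when $S\setminus\{s\}$ is a lower set of $D$. Now subdivide every edge. In a minimum cut, the midpoint of an edge with both ends on one side must be on that side, while the midpoints of the $\lambda$ crossing edges may be placed freely. \qed
\end{proof}

\subsection{Two apices}

We can now complete the classification. Completeness is with respect to polynomial-time Turing reductions.

\begin{theorem}
\label{thm:dichotomy}
Let $\mathcal{C}$ be a minor-closed class of graphs. If some 2-apex graph is not in $\mathcal{C}$, then minimum cuts and minimum separators can be counted in polynomial time on $\mathcal{C}$. Otherwise both problems are \#P-complete on $\mathcal{C}$, even for simple undirected graphs with unit capacities.
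\end{theorem}

\begin{proof}
The first part is Theorems~\ref{thm:edge} and~\ref{thm:vertex}. Both problems are in \#P, since minimality can be tested by a flow computation. Vadhan~\cite{Vad} proved that counting independent sets, or equivalently vertex covers, is \#P-complete for planar bipartite graphs. Let $B$ be such a graph.

Orient $B$ from one color class to the other. Its lower sets correspond, through their sets of maximal elements, to its independent sets. The graph given by Lemma~\ref{lem:realize} becomes planar when $s$ and $t$ are deleted, so counting minimum cuts is hard on 2-apex graphs.

For separators, attach a new leaf to each vertex of $B$, obtaining a planar bipartite graph $B'$. A minimum vertex cover of $B'$ uses exactly one end of each new edge, and these covers correspond bijectively to the vertex covers of $B$. Join a new vertex $s$ to one color class of $B'$, and a new vertex $t$ to the other. The separators of the resulting 2-apex graph are exactly the vertex covers of $B'$. \qed
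\end{proof}

\subsection{The exponent of the running time}

For networks of orientable genus $g$, the exponent of the running time does not depend on $g$~\cite{ChaFoxNay}. We show that one additional vertex changes this, and that our bound of $n^{O(g+1)}$ is nearly optimal. We use a theorem of Marx on partitioned subgraph isomorphism~\cite{Marx}, in the following form: unless the exponential time hypothesis (ETH) fails, there is no function $F$ for which constraint satisfaction problems with $m$ binary constraints and domain size $N$ can be decided in time $F(m)N^{o(m/\log m)}$.

\begin{theorem}
\label{thm:ETH}
Assuming ETH, there is no function $F$ for which minimum cuts can be counted in time $F(g)n^{o(g/\log g)}$ in undirected graphs $G$ with unit capacities such that $G-t$ has Euler genus at most $g$.
\end{theorem}

\begin{proof}
Take an instance with $m$ binary constraints and domain $\{1,\dots,N-1\}$. We may assume that each variable occurs in between one and three constraints, since replacing a variable by a path of copies joined by equality constraints increases $m$ by only a constant factor. We build an acyclic digraph $D$ with a gadget for each variable and each constraint. Each gadget is based on the grid $\{0,\dots,N\}^2$ and has distinguished sinks, called its \emph{options}.

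In a variable gadget, direct every grid edge towards the diagonal $i+j=N$. The sources are $(0,0)$ and $(N,N)$, and the option for the value $a$ is the sink $(a,N-a)$. Each side of the grid is a directed path, whose vertices we number $0,\dots,N$. Say that an option \emph{shows} $p$ on a side if the vertices of that side below it are $0,\dots,p$. The vertices below $(a,N-a)$ form the set
\[
[0,a]\times[0,N-a]\ \cup\ [a,N]\times[N-a,N].
\]
So this option shows $a$ on the sides $j=0$ and $i=N$, and $N-a$ on the other two. In particular, the number shown on any one side determines the value. Assign a different side to each constraint on the variable.

In a constraint gadget, direct every grid edge away from $(0,0)$, and assign the sides $j=0$ and $i=0$ to the first and second variable of the constraint. For each permitted pair of values, let $p$ and $p'$ be the numbers that their options show on the sides assigned to this constraint. Add a new sink with a single arc from $(p,p')$. This sink is the option for the pair, and it shows $p$ and $p'$ on the two assigned sides.

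For each occurrence of a variable in a constraint, add a \emph{link}: a directed path $c_1\to\dots\to c_{N-1}$, with arcs from each $c_p$ to vertex $p$ of both sides assigned to that occurrence. No arc enters a link, so $D$ is acyclic. An option that shows $p$ on a side lies above exactly $c_1,\dots,c_p$ in the link at that side.

Let $\gamma\le 3m$ be the number of gadgets, and let $C=3N(\gamma+1)$. Give each link vertex cost $2$. Give each option cost $C$ minus the sum of the numbers it shows on assigned sides, and give every other vertex cost $0$. Call a lower set \emph{full} if it contains an option of every gadget. Every option costs more than $3N\gamma$, so a set with more than $\gamma$ options costs more than $\gamma C$. Given one option from each gadget, the cheapest lower set containing them is their downward closure, which contains no other option. Its cost is
\[
\gamma C+\sum_{\mathrm{links}}\bigl(2\max(p,p')-p-p'\bigr)=\gamma C+\sum_{\mathrm{links}}|p-p'|,
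\]
where $p$ and $p'$ are the numbers shown on the two sides of the link. Thus the instance is satisfiable if and only if some full lower set has cost exactly $\gamma C$.

By inclusion--exclusion, we can count these full sets by counting all lower sets of cost $\gamma C$ in each of the $2^\gamma$ digraphs formed by deleting the options of some set of gadgets. Let $\nu=|V(D)|+1$. In each of these digraphs, give each vertex $v$ arcs to $\nu\cdot\mathrm{cost}(v)$ new sinks. The number of lower sets becomes $\sum_L 2^{\nu\cdot\mathrm{cost}(L)}$, summed over the old lower sets $L$, and the count we want is one of its digits in base $2^\nu$. Lemma~\ref{lem:realize} reduces this to counting minimum cuts in a graph $G$ of size $(Nm)^{O(1)}$.

It remains to bound the genus. Draw the gadgets in disjoint disks of the sphere, and draw each link with its arcs along a new handle, twisted if necessary. There are $O(m)$ sources, and neither deleting options nor adding sinks creates more, so $s$ can be added using $O(m)$ further handles. Parallel edges, subdivisions, and leaves do not change the genus. Hence $G-t$ has Euler genus $O(m)$, and an algorithm as in the statement would contradict the theorem of Marx. \qed
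\end{proof}

By Euler's formula, a graph of Euler genus $g$ has no $K_{3,2g+3}$ minor, so the graphs of Theorem~\ref{thm:ETH} exclude the 2-apex graph $K_{4,2g+4}$. Under ETH, therefore, no single exponent serves for all $H$ in a uniform algorithm for Theorem~\ref{thm:edge}.

\section{Conclusions and open problems}

We have shown that the 2-apex graphs are the only obstruction to counting minimum cuts, or minimum vertex separators, in a minor-closed class. One algorithm handles every tractable class, and it needs neither an embedding of its input nor knowledge of the excluded minor.

The graphs of Theorem~\ref{thm:ETH} rely on a sink whose neighbors are spread over the whole surface. If the excluded graph $H$ can be made planar by deleting only one vertex, the structure theorem allows no major apex. Can minimum cuts then be counted in time $F(H)n^{O(1)}$? It would also be interesting to close the logarithmic gap in Theorem~\ref{thm:ETH}, and to find out whether planar networks with many sinks can be handled in the quadratic time known for one sink.

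Lemma~\ref{lem:count} applies to any distributive lattice that is presented as the lower sets of a digraph. Stable matchings and planar orientations with prescribed degrees have such presentations, and we do not know which natural families of their instances have chain decompositions with boundedly many chains per bag.

\end{document}
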